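\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Dmx}[1]{D_{\max}(#1)}

\begin{document}

\title{Maximum diversity and accumulating sheets\\ on large Euclidean domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the measure of maximum diversity on every sufficiently large dilate of a smooth domain in odd dimension $N\ge3$. It charges the whole boundary and is exactly uniform inside a solid core. For $N=3$ the layer between them is empty. For $N\ge5$ the layer contains infinitely many disjoint closed hypersurfaces, which accumulate geometrically on the core with an algebraic ratio depending only on $N$. No symmetry or convexity is assumed. The main step is a free boundary theorem for obstacle problems of order at least six, which shows that a chattering one-dimensional solution keeps all its sheets under perturbation in higher dimensions. In every dimension, and for every compact set, the support contains all points beyond a universal depth.
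\end{abstract}

\section{Introduction}

For a nonempty compact set $E\subset\R^N$, $N\ge2$, the maximum diversity is
\[
\Dmx E=\Bigl(\min_\mu\iint e^{-|x-y|}\,d\mu(x)\,d\mu(y)\Bigr)^{-1},
\]
where $\mu$ ranges over probability measures on $E$. The minimizer $\mu_E$ is unique and maximizes the diversities of all orders \cite[Theorem~7.1 and Proposition~8.8]{LR}. Its potential is at least $1/\Dmx E$ on $E$, with equality on the support \cite[Proposition~6.3 and Lemma~7.7]{LR}. The points of $E$ where equality holds form the \emph{contact set}.

Leinster and Roff ask what $\mu_E$ looks like for concrete infinite sets such as balls and cubes, and conjecture that on a ball it lives on finitely many spheres \cite[\S10]{LR}. Dajani \cite{Dajani} solved the problem for disks and three-dimensional balls, where a solid core appears above a critical radius. His proofs use radial symmetry and a maximum principle that is lost for $N\ge4$. He asks how many components the support can have in those dimensions, and whether the three-dimensional picture survives a perturbation of the ball. We determine the structure of the support at large scale for every smooth domain in every odd dimension.

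\begin{theorem}\label{thm:main}
Let $N\ge3$ be odd, let $\Omega\subset\R^N$ be a bounded open set with $C^{N+1}$ boundary, and put $E=R\overline\Omega$. Write $n$ for the inner unit normal and $\Sigma(f)=\{p+f(p)n(p):p\in\partial E\}$. For all sufficiently large $R$ there is a positive function $f\in C^{1,\alpha}(\partial E)$, where $\alpha=\alpha(N)>0$, such that the following holds for the core
\[
E_0=E\setminus\{p+sn(p):p\in\partial E,\ 0\le s<f(p)\}.
\]
\begin{enumerate}
\item[(i)] If $N=3$, then $\supp\mu_E=\partial E\cup E_0$.
\item[(ii)] If $N\ge5$, there are $C^2$ functions $0<f_1<f_2<\cdots$ increasing to $f$ such that
\[
\supp\mu_E=\partial E\cup\bigcup_{k\ge1}\Sigma(f_k)\cup E_0.
\]
At each $p\in\partial E$ the sequence $q^{-k}(f(p)-f_k(p))$ has a finite positive limit, where $q=q_N\in(0,1)$ is an algebraic number depending only on $N$. In dimension five, $q+q^{-1}=1+\sqrt6$.
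\end{enumerate}
The contact set equals the support. The measure is a constant multiple of Lebesgue measure in the interior of $E_0$, and has positive surface density on $\partial E$ and on each $\Sigma(f_k)$. On $\partial E_0$ it has positive surface density if $N=3$ and no mass if $N\ge5$. As $R\to\infty$, the function $f$ and each $f_k$ converge uniformly to constants independent of $\Omega$.
\end{theorem}

Infinitely many components are thus the rule for odd $N\ge5$, and they survive all small smooth perturbations of a large domain. Theorem~\ref{thm:main} follows from a local statement, Theorem~\ref{thm:local}. That statement also describes the measure beneath each facet of a large cube or convex polytope, outside a fixed distance from the faces of codimension two.

The existence of a core requires neither smoothness nor odd dimension. Put $c_N=N!\,|B_1|$.

\begin{theorem}\label{thm:core}
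For every $N\ge2$ there is $\ell_N$ with the following property. Let $E\subset\R^N$ be compact and nonempty, and put $d(x)=\dist(x,\R^N\setminus E)$. Then $\{d>\ell_N\}\subset\supp\mu_E$. On this set $c_N\Dmx E\mu_E$ has density $1$ if $N$ is odd, and density $1+O_N(e^{-d/2})$ if $N$ is even. There is also a constant $\kappa_N>0$ such that, for bounded open $\Omega$ with $C^{N+1}$ boundary,
\begin{equation}\label{eq:twoterm}
c_N\Dmx{R\overline\Omega}=|\Omega|R^N+\kappa_N|\partial\Omega|R^{N-1}+o(R^{N-1}).
\end{equation}
\end{theorem}

In particular the conjecture of finitely many spheres fails on large balls in every dimension. The leading term of \eqref{eq:twoterm}, and weak convergence of the rescaled measure to Lebesgue measure, are in \cite[\S9]{LR}. For the magnitude, which allows signed measures and leads to a linear problem, large-scale asymptotics were obtained in \cite{BC,GG}. Riesz equilibrium measures with comparably weak repulsion behave differently: on polytopes they retreat to faces of low dimension \cite{KM}.

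Meckes identified maximum diversity with a Bessel capacity \cite{Meckes}, so the potential solves an obstacle problem of order $N+1$. Free boundaries for order four are studied in \cite{CF,Aleksanyan}. The closest result to ours is that of Aleksanyan, who proves $C^{1,\alpha}$ regularity for almost one-dimensional solutions of the homogeneous biharmonic problem whose positivity set is nontangentially accessible. In order six, Robbins \cite{Robbins} found a one-dimensional solution that touches the obstacle along a geometric sequence. This is a form of the chattering phenomenon of optimal control, whose stability for ordinary differential equations was studied by Kupka and by Zelikin and Borisov \cite{Kupka,ZB}. Theorem~\ref{thm:edge} proves stability of chattering for the partial differential equation, in every even order from six on.

Section~\ref{sec:energy} proves Theorem~\ref{thm:core} by a De Giorgi iteration. The use of energy estimates to obtain compact support in problems of arbitrary order goes back to Bernis \cite{Bernis}. Section~\ref{sec:half} treats the half-space. We count sign changes as in the Budan--Fourier theory of splines \cite{dBS}, and produce a self-similar profile by adapting the Poincar\'e--Bendixson argument of Mallet-Paret and Smith \cite{MPS}. Total positivity then shows that translation and dilation are the two slowest finite-energy perturbations of this profile. Sections~\ref{sec:sheets} and~\ref{sec:edge} turn these facts into improvement of flatness, first at one sheet and then where the sheets accumulate.

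\section{Energy estimates}\label{sec:energy}

Put $m=(N+1)/2$ and $G(x)=e^{-|x|}/c_N$. Then $\widehat G(\xi)=(1+|\xi|^2)^{-m}$, so $G$ is the fundamental solution of $L=(1-\Delta)^m$. Since $2m>N$, bounded sequences in $H^m_{\rm loc}$ have locally uniformly convergent subsequences, and finite measures belong to $H^{-m}$. We write $x=(x',s)$ and call the $s$-direction vertical. Constants depend only on $N$ unless stated otherwise.

\subsection{Equilibrium pairs}

An \emph{equilibrium pair} on a closed set $E$ consists of a positive measure $\nu$ and the function $w=G*\nu-1$, subject to
\begin{equation}\label{eq:pair}
w\ge0\ \text{ on }E,\qquad \supp\nu\subset E\cap\{w=0\}.
\end{equation}
Then $Lw+1=\nu$. For compact $E$ the measure $\nu=c_N\Dmx E\mu_E$ gives such a pair. As $G*\nu=1$ on the support, every unit ball has mass at most $C$. Hence $w\ge-1$ is bounded, Lipschitz and uniformly locally in $H^m$, with universal bounds.

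\begin{lemma}\label{lem:weight}
There is $\eps>0$ such that, for every $x_0$ and every equilibrium pair on $E$, the weight $\chi(x)=(1+\eps^2|x-x_0|^2)^{-N}$ satisfies
\[
\|\chi w\|_{H^m}^2\le2\int_{\R^N\setminus E}\chi^2.
\]
A closed set has at most one equilibrium pair.
\end{lemma}

\begin{proof}
Since $p=1/\chi$ is a polynomial, there is a finite expansion
\[
\chi L(pf)=Lf+\sum_{\mathbf k\ne0}\frac{\partial^{\mathbf k}p}{p}\,L^{(\mathbf k)}f,
\]
where the symbol of $L^{(\mathbf k)}$ is a constant multiple of $\partial^{\mathbf k}(1+|\xi|^2)^m$. Each $L^{(\mathbf k)}$ maps $H^m$ to $H^{-m}$, and each coefficient is $O(\eps)$ together with its derivatives. So $\langle\chi L(pf),f\rangle\ge\frac12\|f\|^2_{H^m}$ for small $\eps$. For $f=\chi w$ the left side is $-\int\chi^2w$, which is at most $\int_{\R^N\setminus E}\chi^2$. For two pairs and $f=\chi(w-\tilde w)$ it is $\int\chi^2(w-\tilde w)\,d(\nu-\tilde\nu)\le0$.
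\end{proof}

\subsection{Local solutions}

For odd $N$ and $0\le\lambda\le1$ put $L_\lambda=(\lambda-\Delta)^m$. A \emph{local solution} in an open set is a function $w\in H^m_{\rm loc}$ with
\[
w\ge0,\qquad \nu:=L_\lambda w+1\ge0,\qquad w\nu=0.
\]
For $r\le1$, the rescaling $r^{-2m}w(y+r\,\cdot)$ is a local solution with parameter $\lambda r^2$.

\begin{lemma}\label{lem:cacc}
Let $N$ be odd. Suppose that $v\in H^m_{\rm loc}(B_1)$ and $L_\lambda v=\eta+f$, where $|v|,|f|\le1$ and $\eta$ is a signed measure with $v\eta\le0$. Then for $r<1$,
\[
\|v\|^2_{H^m(B_r)}+\int_{B_r}|v|\,d|\eta|\le C_r.
\]
\end{lemma}

\begin{proof}
Test with $\zeta^{2m}v$, where $\zeta$ is a cutoff. The term containing $\eta$ has a favorable sign, and the principal term is $\int\zeta^{2m}|D^mv|^2$. The other terms are absorbed using $\int\zeta^{2j}|D^jv|^2\le\delta\int\zeta^{2m}|D^mv|^2+C_{\delta,\zeta}\int v^2$ for $j<m$.
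\end{proof}

\begin{lemma}\label{lem:dead}
There is $\delta>0$ such that $w=0$ in $B_{1/4}$ in each of the following cases.
\begin{enumerate}
\item[(i)] $N$ is odd and $w\le\delta$ is a local solution in $B_1$.
\item[(ii)] $w$ belongs to an equilibrium pair on $E\supset B_1$, and $\|\chi w\|_{H^m}\le\delta$ with $x_0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) read $L_\lambda$ for $L$. Let $r_j=\frac14+2^{-j-2}$, and take standard cutoffs $\zeta_j$ supported in $B_{r_j}$ and equal to one on $B_{(r_j+r_{j+1})/2}$. Put $Y_j=\|\zeta_jw\|_{H^m}$. Then $Y_{j+1}\le C^{j+1}Y_j$ and $Y_0\le C\delta$. In case (i) the last bound is Lemma~\ref{lem:cacc} with $v=w/\delta$ and $\eta=(\nu-dx)/\delta$.

Let $T_j$ be the supremum of $|L((1-\zeta_j)w)|$ on $\supp\zeta_{j+1}$. It vanishes for odd $N$. For even $N$ the kernel of $L$ away from the origin is $O(|x|^{-N-2m}e^{-|x|/2})$. Writing $1-\zeta_j=1-\zeta_0+\sum_{i<j}(\zeta_i-\zeta_{i+1})$ therefore gives
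\begin{equation}\label{eq:tail}
T_j\le C\delta+\sum_{i\le j}C^{i+1}Y_i.
\end{equation}

Suppose $T_j\le\frac12$. The commutator $[L,\zeta_{j+1}]$ maps $H^{m-1}$ to $H^{-m}$ with norm at most $C^{j+1}$. From $\langle Lw+1,\zeta_{j+1}^2w\rangle=0$ we get
\[
cY_{j+1}^2+\tfrac12\int\zeta_{j+1}^2w\le C^{j+1}\|\zeta_jw\|_{H^{m-1}}Y_{j+1}.
\]
Hence $Y_{j+1}\le C^{j+1}\|\zeta_jw\|_{H^{m-1}}$ and $\|\zeta_{j+2}w\|_{L^1}\le C^{j+1}Y_j^2$. If also $T_{j+2}\le\frac12$, interpolation between $H^m$ and $H^{-m}\supset L^1$ yields, with $\theta=1/(2m)$,
\begin{equation}\label{eq:degiorgi}
Y_{j+3}\le C^{j+1}Y_{j+2}^{1-\theta}\|\zeta_{j+2}w\|_{L^1}^\theta\le C^{j+1}Y_j^{1+\theta}.
\end{equation}
Choose $A$ large, then $\delta'$ small, then $\delta$ small. By induction, \eqref{eq:tail} and \eqref{eq:degiorgi} give $T_j\le\frac12$ and $Y_j\le\delta'A^{-j}$ for all $j$. So $w=0$ in $B_{1/4}$.
\end{proof}

\subsection{The core and the half-space limit}

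Call a compact set $E$ \emph{$\Lambda$-flat} if $E\cap B_\Lambda=\{s\ge\varphi(x')\}\cap B_\Lambda$, where $\|\varphi\|_{C^{N+1}}\le1/\Lambda$ on $|x'|<\Lambda$.

\begin{lemma}\label{lem:limit}
The half-space $\{s\ge0\}$ has an equilibrium pair of the form $w=u(s)$, $\nu=dx'\otimes\sigma$. If $E_j$ is $\Lambda_j$-flat and $\Lambda_j\to\infty$, the corresponding functions $w_j$ converge locally uniformly to $u(s)$.
\end{lemma}

\begin{proof}
By the universal bounds, along a subsequence $\nu_j$ converges vaguely to a measure $\nu$ and $w_j\to G*\nu-1$ locally uniformly. Conditions \eqref{eq:pair} pass to the limit. By uniqueness, the limit is independent of the subsequence and invariant under horizontal translations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By Lemmas~\ref{lem:weight} and~\ref{lem:dead}, every equilibrium pair has $w=0$ beyond a universal depth. There $\nu=1+Lw$. The term $Lw$ vanishes for odd $N$, and is $O(e^{-d/2})$ for even $N$. After increasing the depth, the density is at least $\frac12$.

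Since $\int G=1$, we have $c_N\Dmx E-|E|=\int(w+\mathbf 1_{\R^N\setminus E})$. The integrand is bounded, vanishes for $d>\ell_N$, and is $O(e^{-\dist(x,E)/2})$ outside $E$. For any $\Lambda$ and large $R$, the set $R\overline\Omega$ is $\Lambda$-flat in coordinates adapted to each boundary point. Normal coordinates, Lemma~\ref{lem:limit} and dominated convergence give \eqref{eq:twoterm}, with $\kappa_N=\int_\R(u+\mathbf 1_{s<0})\,ds>0$.
\end{proof}

\section{Equilibrium on a half-space}\label{sec:half}

From now on $N=2m-1\ge3$ is odd. Since $Lu+1=\sigma$, the function $u$ is $C^{N-1}$, and $u^{(N)}$ jumps by $(-1)^m\sigma(\{s\})$ at $s$. For $s<0$, boundedness forces $u=-1+e^sp(s)$ with $\deg p<m$. By Section~\ref{sec:energy}, $b=\sup\supp u$ is finite. It is positive, because $-1+e^sp(s)$ has no zero of order greater than $m$, whereas $u$ vanishes to order at least $N$ at $b$.

A zero of a one-dimensional local solution is \emph{nondegenerate} if the second derivative is positive there and the measure has an atom there. Put $z^r(s)=r^{-2m}z(rs)$ for any function $z$, and $\bar u(s)=u(b+s)$.

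\begin{proposition}\label{prop:half}
One has $u(0)=0<u'(0)$ and $\sigma(\{0\})>0$.
\begin{enumerate}
\item[(i)] If $N=3$, then $u>0$ on $(0,b)$ and $\sigma(\{b\})>0$.
\item[(ii)] If $N\ge5$, the zeros of $u$ in $(0,b)$ are nondegenerate and form a sequence $b_k\uparrow b$. Along some sequence $r\to0$, the functions $\bar u^r$ converge locally uniformly to a local solution $W$ on $\R$ with $\lambda=0$. For some $q\in(0,1)$,
\begin{equation}\label{eq:W}
W^q=W,\qquad\{W=0\}=[0,\infty)\cup\{-q^k:k\in\Z\},
\end{equation}
and the negative zeros of $W$ are nondegenerate.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section.

\subsection{Sign changes}

\begin{lemma}\label{lem:unique}
Let $z\in H^m_{\rm loc}(\R)$ vanish for large $s$, and let $L_\lambda z$ be a measure with $zL_\lambda z\le0$ on $(t,\infty)$. Suppose that $z$ vanishes to order $m$ at $t$, or that $\lambda=0$ and $z^{(m)}=0$ near $t$. Then $z=0$ on $[t,\infty)$.
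\end{lemma}

\begin{proof}
Integration by parts produces no boundary terms and gives $\int_t^\infty|z^{(m)}|^2\le0$.
\end{proof}

The zeros of $u$ in $[0,b)$ therefore have order less than $m$, and are isolated. Put $u_0=u$, and let
\[
u_{j+1}=(\partial-\sqrt\lambda)u_j\quad(0\le j<m),\qquad
u_{j+1}=(\partial+\sqrt\lambda)u_j\quad(m\le j<2m).
\]
Here $\lambda=1$. The definitions and the next lemma apply equally to a local solution on $\R$ with $\lambda=0$ whose support has a finite supremum $b$. Away from the atoms in $(-\infty,b)$ we have $u_{2m}=(-1)^{m+1}$. So each $u_j$ is piecewise analytic there and vanishes on no interval. Outside a locally finite subset of $(-\infty,b)$, define the \emph{index} $S(s)$ as the number of sign changes in $(u_0(s),\dots,u_{2m}(s))$. Zero entries are always omitted when sign changes are counted.

\begin{lemma}\label{lem:index}
Let $u$ vanish to order $p\ge0$ at $t<b$, and let $S^0$ count the sign changes in $(u_j(t-))_j$. Then $S(t-)\ge S^0+p$. Moreover $S(t+)\le S^0+2$ if $t$ is an atom, and $S(t+)=S^0$ otherwise.
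\end{lemma}

\begin{proof}
If $u_j(t+)=0$, then $u_j$ has the sign of $u_{j+1}$ just to the right of $t$. If $u_j(t-)=0$, it has the opposite sign just to the left. An atom changes only the entry $u_{2m-1}$.
\end{proof}

As $s\to-\infty$ we have $u_j\to(-1)^{j+1}$ for $j\le m$, while $u_j=(-1)^{m+1}$ for $j\ge m$. So $S=m$ near $-\infty$. The index cannot increase on $(-\infty,0)$. At the origin it increases by at most one, and only if the origin is an atom and a simple zero. On $(0,b)$ every zero has order at least two. There the index is nonincreasing, and it drops at each zero that fails to be nondegenerate. Thus
\begin{equation}\label{eq:index}
S_*:=S(b-)\le S\le m+1\quad\text{on }(0,b).
\end{equation}
If $S_*=m+1$, the assertions of Proposition~\ref{prop:half} at the origin follow, and so does nondegeneracy of the zeros in $(0,b)$.

\begin{proof}[Proof of Proposition~\ref{prop:half} for $N=3$]
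Here $m=2$, so Lemma~\ref{lem:unique} excludes zeros in $(0,b)$. We have $u(b-t)=\sigma(\{b\})t^3/6-t^4/24+O(t^5)$ as $t\downarrow0$, which forces $\sigma(\{b\})>0$. The triple zero at $b$ gives $S_*\ge3=m+1$.
\end{proof}

\subsection{A self-similar profile}

Let $m\ge3$ for the rest of the section.

\begin{lemma}\label{lem:blowup}
The zeros of $u$ in $(0,b)$ accumulate at $b$. The set $\mathcal W$ of limit points of $\bar u^r$ in $C^{N-1}_{\rm loc}(\R)$ as $r\to0$ is nonempty, compact and invariant under $W\mapsto W^r$. Each $W\in\mathcal W$ is a local solution with $\lambda=0$, $\sup\supp W=0$ and constant index $S_*$. It has negative zeros, and all of them are nondegenerate.
\end{lemma}

\begin{proof}
Integrating from the right gives, for $j<2m$,
\[
(-1)^{m-j}u_j(s)=\int_{(s,b]}g_j(t-s)\,(d\sigma(t)-dt),
\]
where $g_j(t)$ is positive and comparable to $t^{2m-1-j}$ for small $t>0$. These $2m$ integrals cannot all have the same sign, since that would give $S\ge2m-1>m+1$. Taking $s\in(b-3r,b-2r)$ shows that $\sigma([b-r,b])\le Cr$ for small $r$. Taking $s\in(b-r,b-r/2)$ and using this bound then shows that $\sigma((b-r,b-cr))>0$ for a small fixed $c$.

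The first fact gives $|u^{(j)}(s)|\le C(b-s)^{2m-j}$ for $j<2m$, and hence compactness. The second gives the zeros of $u$ and of $W$. Lemma~\ref{lem:dead}(i) and the definition of $b$ give $\sup_{[b-r,b]}u\ge\delta r^{2m}$, so $\sup\supp W=0$. On $\{W>0\}$ the convergence holds with all derivatives, so the index of $W$ is $S_*$. Nondegeneracy follows from Lemma~\ref{lem:index}.
\end{proof}

\begin{lemma}\label{lem:selfsimilar}
Some $W\in\mathcal W$ satisfies \eqref{eq:W}.
\end{lemma}

\begin{proof}
By Birkhoff's recurrence theorem there are $W\in\mathcal W$ and $r_i\to0$ with $W^{r_i}\to W$. Put
\[
\pi(r)=\bigl((W^r)'(-1),(W^r)''(-1)\bigr)\in\R^2.
\]
We first show that $\pi(r)=\pi(\tilde r)$ implies $W^r=W^{\tilde r}$.

Suppose instead that $z=W^r-W^{\tilde r}\not\equiv0$. Then $z^{r_i}\to z$ and $zL_0z\le0$. On $(-\infty,0)$ the function $z$ is piecewise polynomial of degree at most $N$, with knots at the zeros of $W^r$ and $W^{\tilde r}$. Every piece has degree at least $m\ge3$. Otherwise Lemma~\ref{lem:unique} would make $z$ vanish near zero, and recurrence would give $z\equiv0$.

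Let $T(s)$ count the sign changes in $(z,z',\dots,z^{(N)})(s)$. Let $T^*(s)$ be the least integer that is at least $T(s)$ and congruent to $m+1$ modulo two. We claim that $T^*$ is nonincreasing, and drops at any $t<0$ where $z'(t)=z''(t)=0$. Let $T^0$ count the sign changes of the left limits at $t$.

If $z$ vanishes to order $p\ge1$ at $t$, then $T(t-)\ge T^0+p$. Only the last entry can jump, so $T(t+)\le T^0+1$. This proves the claim in that case, since $z'(t)=z''(t)=0$ means $p\ge3$.

If $z(t)\ne0$, then $T(t-)\ge T^0$. When $z'(t)=z''(t)=0$ we even have $T(t-)\ge T^0+2$, because this block of zeros lies between nonzero entries. Rounding up to the parity of $m+1$ amounts to appending the entry $(-1)^{m+1}z(t)$. By $zL_0z\le0$, the jump of $z^{(N)}$ is a nonnegative multiple of this appended entry, so it creates no sign change. The claim follows.

Fix $t<-1$ where $T$ is locally constant and $W^r,W^{\tilde r}>0$. Near $t$ the convergence $z^{r_i}\to z$ holds with all derivatives. Since the number of sign changes is lower semicontinuous, $T^*(t)\le\liminf T^*(r_it)$. This contradicts the drop at $-1$.

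Now parametrize $\pi=(\pi_1,\pi_2)$ by $-\log r$. The derivative of $\pi_1$ is then $N\pi_1+\pi_2$. So the curve crosses the ray $\{\pi_1=0<\pi_2\}$ transversally and always in the same direction. It does so whenever $W(-r)=0$, and the crossing times are locally finite. By the Jordan curve argument of the Poincar\'e--Bendixson theorem, an injective curve with these properties meets the ray in a strictly monotone sequence, and a simple closed one meets it only once.

By recurrence, each crossing point is a limit of later ones. Hence $\pi$ is not injective, and $W$ is fixed by a nontrivial dilation. Its negative zeros are isolated, so the dilations fixing it form a group $q^\Z$. The curve $\pi$ is then simple and closed, and $W$ has exactly one zero in each period. A dilation moves a zero to $-1$.
\end{proof}

\subsection{Spectrum of the transfer matrix}

Fix this $W$. Put $s_k=-q^k$, $I_k=[s_k,s_{k+1}]$ and $h_k=|I_k|$. The atom of $W$ at $s_k$ has mass $\sigma_k=\sigma_0q^k$, and we set
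\[
\gamma_k=\sigma_k/W''(s_k)=\gamma_0q^{(3-2m)k}.
\]
A \emph{Jacobi field} is a $C^{N-2}$ function $v$ on $(-\infty,0)$ that is a polynomial of degree at most $N$ on each $I_k$ and satisfies
\begin{equation}\label{eq:jacobi}
v(s_k)=0,\qquad v^{(N-1)}(s_k+)-v^{(N-1)}(s_k-)=(-1)^m\gamma_kv'(s_k).
\end{equation}
Translation and dilation give the Jacobi fields $W'$ and $\dot W=sW'-2mW$.

Let $X_k(v)=(h_k^jv^{(j)}(s_k-)/j!)_{1\le j\le N-1}$. The corresponding vector of right limits is $c=JX_k$, where $J$ is the identity matrix with one additional entry $(-1)^m\gamma$ in position $(N-1,1)$. Here $\gamma=\gamma_kh_k^{N-2}/(N-1)!$ is positive and independent of $k$. On $I_k$ we have $v(s_k+h_kt)=\sum_jc_j(t^j-t^N)$. Expanding at $t=1$ gives $X_{k+1}=MX_k$, where
\[
M=-DAJ,\qquad D=\operatorname{diag}(q^i),\qquad A_{ij}=\binom Ni-\binom ji.
\]
The vectors $X_0(W')$ and $X_0(\dot W)$ are eigenvectors of $M$, with eigenvalues $q^{2m-1}$ and $q^{2m}$. The matrix $A$ is familiar from cardinal spline interpolation \cite{Micchelli}, and the next proof uses the compound matrix method of Gantmacher and Krein \cite{GK}.

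\begin{lemma}\label{lem:spectrum}
The eigenvalues $q^{2m-1}$ and $q^{2m}$ of $M$ are algebraically simple. Every other eigenvalue has modulus at least $q^{m-1/2}$ or less than $q^{2m}$. Moreover $S_*=m+1$.
\end{lemma}

\begin{proof}
Order the eigenvalues with multiplicity as $|\omega_1|\ge\dots\ge|\omega_{2m-2}|$, and let $k\in\{m-1,m+1\}$.

The minor of $A$ with rows $i_1<\dots<i_k$ and columns $j_1<\dots<j_k$ equals the minor of $\bigl(\binom ji\bigr)$ with rows $0,i_1,\dots,i_k$ and columns $j_1,\dots,j_k,N$. To see this, subtract the last column from the others. A minor of $\bigl(\binom ji\bigr)$ is nonnegative, and is positive exactly when each row index is at most the corresponding column index \cite{GV}. So the $k$th compound of $A$ is nonnegative. It is positive on the diagonal and wherever the two index sets differ by moving one index one step, and is therefore primitive. The compound of $J$ has unit diagonal, and its other nonzero entries equal $(-1)^{k-1+m}\gamma=\gamma$. Hence the compound of $-M$ is nonnegative and primitive.

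Suppose $k<2m-2$. By the Perron--Frobenius theorem, $|\omega_k|>|\omega_{k+1}|$. Also, the left invariant subspace for $\omega_1,\dots,\omega_k$ is the row space of a real matrix $\Phi$ with $k$ rows, all of whose maximal minors are positive. Every nonzero $X\in\ker\Phi$ has at least $k$ sign changes. Indeed, $X$ has more than $k$ nonzero entries. With fewer than $k$ sign changes we could split these into $k$ consecutive blocks of constant sign. The images of the blocks under $\Phi$ would be independent by the Cauchy--Binet formula, yet sum to zero. Thus:
\begin{equation}\label{eq:signs}
\text{a real eigenvector for }\omega_i,\ i>k,\text{ has at least $k$ sign changes.}
\end{equation}

Next let $X_0$ lie in the spectral subspace for $|\omega|<q^{m-1/2}$, and suppose its first $m-1$ coordinates vanish. For the corresponding Jacobi field, integration by parts gives
\[
\int_{s_0}^{s_l}|v^{(m)}|^2+\sum_{0<i<l}\gamma_iv'(s_i)^2=O\bigl(|X_l|^2h_l^{1-2m}\bigr)\longrightarrow0.
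\]
So $X_0=0$. This subspace therefore has dimension at most $m-1$, which means $|\omega_{m-1}|\ge q^{m-1/2}$.

By Lemma~\ref{lem:index}, $(W',\dots,W^{(N)})(s_0-)$ has at most $S_*-2$ sign changes. Up to positive factors, the $j$th entries of $X_0(W')$ and $-X_0(\dot W)$ are the values at $s_0-$ of
\[
W^{(j+1)}\qquad\text{and}\qquad W^{(j+1)}+(2m-j)W^{(j)}.
\]
Positive combinations of neighboring entries create no sign changes. So both eigenvectors have at most $S_*-2\le m-1$ sign changes. Their eigenvalues are less than $q^{m-1/2}$, and hence are among $\omega_m,\omega_{m+1},\dots$. Now \eqref{eq:signs} with $k=m-1$ gives $S_*=m+1$. With $k=m+1$ it shows that these eigenvalues are $\omega_m$ and $\omega_{m+1}$, and that all later ones are strictly smaller in modulus. When $m=3$ there are no later ones.
\end{proof}

Lemmas~\ref{lem:blowup}--\ref{lem:spectrum} and \eqref{eq:index} complete the proof of Proposition~\ref{prop:half}.

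\begin{remark}\label{rem:q}
Integrating $L_0W+1=\sum\sigma_k\delta_{s_k}$ from the origin turns $W(-1)=W'(-1)=0$ into $\sigma_0\sum_{k\ge1}q^k(1-q^k)^i=1/(i+1)$ for $i=N,N-1$. Eliminating $\sigma_0$ gives
\[
\sum_{j=0}^N(-1)^j\binom Nj\frac{(j+1)q^{j+1}}{1-q^{j+1}}=0.
\]
The left side is a nonzero rational function, so $q$ is algebraic. For $N=5$ and $y=q+q^{-1}$, the equation reduces to $(y-2)^3(y^2-2y-5)=0$. Hence $y=1+\sqrt6$ and $q^{-1}\approx3.130$. In this case $W$ is the solution of Robbins \cite{Robbins}.
\end{remark}

\section{Regularity of sheets}\label{sec:sheets}

\subsection{Linearized problems}

We consider two choices of a closed set $Z\subset\R^N$ and a bilinear form $\mathcal B$:
\begin{enumerate}
\item[(a)] $Z=\{s=0\}$ and $\mathcal B(v,\phi)=\int D^mv\cdot D^m\phi$;
\item[(b)] $N\ge5$, $Z=\{W(s)=0\}$ and $\mathcal B(v,\phi)=\int D^mv\cdot D^m\phi+\sum_k\gamma_k\int_{s=s_k}\partial_sv\,\partial_s\phi\,dx'$.
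\end{enumerate}
A test function $\phi\in C_c^\infty(B_1)$ is \emph{admissible} if it vanishes on $Z$ and, in case (b), is supported in $\{s<0\}$.

\begin{lemma}\label{lem:linear}
Let $v\in H^m_{\rm loc}(B_1)$ vanish on $Z$, with $|v|\le1$ and $\mathcal B(v,\phi)=0$ for all admissible $\phi$. Then
\begin{align*}
v&=sQ(x)+a|s|^N+O(|x|^{N+1})&&\text{in case (a)},\\
v&=(a+a'\cdot x')W'(s)+c\dot W(s)+O(|x|^{2m+\vartheta})&&\text{in case (b)}.
\end{align*}
Here $Q$ is a polynomial of degree at most $N-1$ and $\vartheta=\vartheta(N)>0$. All coefficients and implied constants are universally bounded.
\end{lemma}

\begin{proof}
The form $\mathcal B$ is bounded on compactly supported $H^m$ functions vanishing on $Z$. In case (b) this follows on each vertical line from the trace inequality on $I_k$ and Hardy's inequality:
\[
\sum_k\gamma_k|\phi'(s_k)|^2\le C\int\bigl(|s|^{2-2m}|\phi'|^2+|s|^{4-2m}|\phi''|^2\bigr)\le C\int|\phi^{(m)}|^2.
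\]
Admissible functions are dense among these. One cuts off near $\{s\ge0\}$ in case (b), mollifies in $x'$ and then in $s$, and removes the small traces on the finitely many remaining hyperplanes.

We may thus take $\phi=\zeta^{2m}v$. The hyperplane terms are nonnegative, so the proof of Lemma~\ref{lem:cacc} bounds local $H^m$ norms by $L^2$ norms. Horizontal difference quotients solve the same problem. Hence, for $|x'|<\frac12$, $v$ is a smooth function of $x'$ with values in $H^m(-\frac12,\frac12)$, with universal bounds.

Fix $x'$. The following applies to $v$ and to each of its horizontal derivatives. Off $Z$ we have $\partial_s^{2m}v=-F$, where $F=(\Delta^m-\partial_s^{2m})v$ involves at most $2m-2$ vertical derivatives. At an isolated hyperplane of $Z$ the right side acquires a multiple of the Dirac mass, and in case (b) also the term $(-1)^m\gamma_k\partial_sv(x',s_k)\delta'_{s_k}$. Each use of the equation gains two vertical derivatives, as far as these terms allow. Therefore $v$ is smooth up to the hyperplane from either side, and $F$ is square integrable across it. In case (b) we obtain \eqref{eq:jacobi}, with continuity of the lower derivatives. In case (a), $v$ is $C^{N-1}$ across $s=0$. Its two Taylor polynomials of degree $N$ then vanish on $s=0$ and differ by a multiple of $s^N$, which proves that case.

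In case (b), rescale $s$ alone so that $I_k$ has unit length. This multiplies the terms of $F$ by positive powers of $h_k$. The same bootstrap therefore bounds $h_k^j|\partial_s^jv|$ on $I_k$, for $j\le2m$, by the suprema over $I_k$ of finitely many horizontal derivatives of $v$. Say that $v$ has \emph{order $p$} if it and each of its horizontal derivatives are $O(|s|^p)$, with universal constants. An $H^m$ function vanishing for $s\ge0$ is $o(|s|^{m-1/2})$. So $v$ has order $m-\frac12$, and $X_k(v)=o(q^{(m-1/2)k})$.

If $v$ has order $p\ge m-\frac12$, then $h_k^{2m}F=O(h_k^{p+2})$ on $I_k$. Hence
\[
X_{k+1}(v)=MX_k(v)+O(q^{(p+2)k}).
\]
Project onto the generalized eigenspace of an eigenvalue $\omega$. If $|\omega|\le q^{p+2}$, the projection is $O(q^{(p+3/2)k})$. If $|\omega|>q^{p+2}$, summing the errors from infinity writes it as $M^kY+O(q^{(p+2)k})$ with $Y$ bounded. When $|\omega|\ge q^{m-1/2}$, the decay of $X_k(v)$ forces $Y=0$. By Lemma~\ref{lem:spectrum}, for some $\vartheta\in(0,\frac12)$ and bounded functions $a$ and $c$,
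\begin{equation}\label{eq:expansion}
v(x',s)=a(x')W'(s)+c(x')\dot W(s)+O\bigl(|s|^{\min(p+3/2,\,2m+\vartheta)}\bigr).
\end{equation}
The same holds for every horizontal derivative, so $v$ has order $\min(p+\frac32,2m-1)$. After finitely many steps we reach $p=2m-1$.

Finally expand $v$ to first order in $x'$, with remainder $O(|x'|^2|s|^{2m-1})$, and apply \eqref{eq:expansion} to $v$ and $\nabla_{x'}v$ at $x'=0$.
\end{proof}

\subsection{Nondegenerate contact}

Near a sheet the solution is quadratic to leading order, and the mass of the sheet first appears at order $N$. To exclude holes in the sheet we must therefore approximate the solution to that order.

\begin{proposition}\label{prop:sheet}
Let $V(s)=T(s)+(-1)^m\beta_0|s|^N+O(|s|^{N+1})$, where $\beta_0>0$ and $T$ is a polynomial with $T(0)=0$. For each small $r>0$ there is $\delta>0$ such that the following holds in $\{|x'|<r/2,\ |s|<r/2\}$ whenever $|w-V(s)|\le\delta$ in $B_{2r}$.
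\begin{enumerate}
\item[(i)] Suppose $N\ge5$, $T'(0)=0<T''(0)$, and $w$ is a local solution in $B_{2r}$. Then its zero set is the graph of a $C^2$ function of $x'$ with slope at most one.
\item[(ii)] Suppose $T'(0)>0$, and $w$ belongs to an equilibrium pair on a set $E$ that agrees in $B_{2r}$ with $\{s\ge\varphi(x')\}$, where $\|\varphi\|_{C^{N+1}}\le\delta$. Then $E\cap\{w=0\}$ is the graph of $\varphi$.
\end{enumerate}
In both cases $\nu$ has a surface density on the graph, lying between positive constants that depend only on $V$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $V$. We use the models
\[
P=\rho^2+(-1)^m\beta|\rho|^N\quad\text{in (i)},\qquad
P=\rho H+(-1)^m\beta|\rho|^N\quad\text{in (ii)}.
\]
In (i), $\rho$ is a polynomial of degree at most $N-1$. In (ii), $\rho=s-\varphi(x')$ is fixed and $H$ is a polynomial of degree at most $N-1$. There is an initial model equal to $V+O(|s|^{N+1})$, up to an error $O(\delta)$ in case (ii). It is obtained from the Taylor polynomial of $s\sqrt{T/s^2}$, respectively of $T/s$.

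We keep the polynomial and $\beta>0$ in a fixed small neighborhood of their initial values. Put $p=2$ in (i) and $p=1$ in (ii). Near the origin $\partial_s\rho\ge c$, and $P\ge c|\rho|^p$ on the set where the constraint $w\ge0$ is imposed. Moreover
\begin{equation}\label{eq:model}
L_\lambda P+1=\nu_P+O(1),\qquad
\nu_P=2\,N!\,\beta|\nabla\rho|^N\,\mathcal H^{N-1}|_{\{\rho=0\}},
\end{equation}
where $O(1)$ is a bounded function.

\emph{Improvement.} We claim that for some $\tau\in(0,\frac14)$ and all small $\eps$ the following holds. Suppose $\rho(y)=0$, $t\le\eps^2$ and $|w-P|\le\eps t^N$ in $B_t(y)$. Then one can change $\beta$ by $O(\eps)$, and the polynomial by $O(\eps t^{N-1})$ on $B_t(y)$, to obtain a model $P'$ with $|w-P'|\le\frac\eps2(\tau t)^N$ in $B_{2\tau t}(y)$.

Consider a sequence of such data with $\eps\to0$, and put
\[
v=\frac{(w-P)(y+t\,\cdot)}{\eps t^N},\qquad
\tilde\rho=\frac{\rho(y+t\,\cdot)}t,\qquad
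\tilde\nu(U)=t^{1-N}\nu(y+tU).
\]
Define $\tilde\nu_P$ likewise. Along a subsequence $\tilde\rho$ tends in $C^{N+1}$ to a linear form $\rho_0$, and $\tilde\nu_P$ tends to a positive multiple of surface measure on $\{\rho_0=0\}$. By \eqref{eq:model},
\[
L_{\lambda t^2}v=\eps^{-1}(\tilde\nu-\tilde\nu_P)+O(\eps).
\]
In particular $\tilde\nu$ is locally bounded. We have $v\le0$ on $\supp\tilde\nu$ and $v\ge0$ on $\supp\tilde\nu_P$. By Lemma~\ref{lem:cacc}, a subsequence of $v$ converges to some $v_0$, locally uniformly and weakly in $H^m_{\rm loc}$. On compact subsets of $B_1$ the same lemma gives
\[
\int|v|\,d\tilde\nu_P\le C\eps,\qquad \int|\tilde\rho|^p\,d\tilde\nu\le C\eps^2t^{N-p}.
\]
The first bound gives $v_0=0$ on $\{\rho_0=0\}$. The second gives $\eps^{-1}\int|\tilde\rho|\,d\tilde\nu\to0$, and hence $\rho_0\Delta^mv_0=0$.

After a rotation, Lemma~\ref{lem:linear}(a) yields $v_0=\rho_0Q+a|\rho_0|^N+O(|x|^{N+1})$. Add $\eps t^{N-1}Q((x-y)/t)/p$ to the polynomial and $(-1)^ma\eps$ to $\beta$. Since $N>2$,
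\[
\frac{(P'-P)(y+t\,\cdot)}{\eps t^N}\longrightarrow\rho_0Q+a|\rho_0|^N
\]
uniformly. The constants in Lemma~\ref{lem:linear} are uniform, so $\tau$ can be fixed in advance to make the remainder at most $\tau^N/4$ on $B_{2\tau}$. The claim follows by contradiction.

\emph{Iteration.} Fix a small $\eps$, take $r\le\eps^2$ and then $\delta\ll\eps r^N$. On each vertical line with $|x'|<r/2$, apply the claim with $t=r$ at the zero of $\rho$. Then apply it repeatedly with $(\eps/2,\tau t)$ in place of $(\eps,t)$, recentering at the zero of the new $\rho$ on the same line. The center moves by $O(\eps t^{N-1})$. The coefficients change by $O(2^{-i}\eps)$ at step $i$, so they stay in the prescribed neighborhood and converge. We obtain a point $y$ on the line and a model $P_y$ with $\rho_y(y)=0$ such that
\begin{equation}\label{eq:sheet}
|w(x)-P_y(x)|\le C\eps\,(|x-y|/r)^{\alpha}|x-y|^N\quad(x\in B_{2r}),\qquad\tau^\alpha=\tfrac12.
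\end{equation}

As $p<N$, the point $y$ is the only contact point on its vertical line. In case (i), any other zero $\tilde y$ satisfies $|\rho_y(\tilde y)|\le C|\tilde y-y|^{N/2}$. The graph thus has small slope, and has a second-order Taylor expansion at every point with a uniform remainder of order $5/2$. It is therefore $C^2$.

Finally, rescale \eqref{eq:sheet} at $y$ and apply the operator. The blow-ups of $\nu$ and $\nu_{P_y}$ at $y$ coincide. So the derivative of $\nu$ with respect to surface measure on the graph is $2\,N!\,\beta_y|\nabla\rho_y(y)|^N$ at every $y$.
\end{proof}

Call a zero of a local solution \emph{regular} if, near it, the zero set is the graph of a $C^2$ function of $x'$ on which $\nu$ has a positive bounded surface density.

\section{Edge of the core}\label{sec:edge}

\subsection{Dimensions five and higher}

\begin{theorem}\label{thm:edge}
Let $N\ge5$ be odd. There are $\eps_0,\alpha>0$ with the following property. Let $w$ be a local solution in $B_2$ with $|w-W(s)|\le\eps\le\eps_0$ and $\lambda\le\eps^2$. Then there is a $C^{1,\alpha}$ function $g$ with $|g|\le C\eps$ such that, in $\{|x'|<\frac12,\ |s|<q/4\}$:
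\begin{enumerate}
\item[(i)] $w=0$ for $s\ge g(x')$, and $\nu$ gives no mass to the graph of $g$;
\item[(ii)] every zero with $s<g(x')$ is regular. On each vertical line these zeros form an increasing sequence $g(x')-t_k$, and $q^{-k}t_k$ has a finite positive limit.
\end{enumerate}
\end{theorem}

By adding dummy variables, the theorem applies to the obstacle problem for $(-\Delta)^m$, $m\ge3$, in every dimension up to $2m-1$.

\begin{lemma}\label{lem:flat}
There are $\tau\in q^\Z\cap(0,\frac14)$ and $C$ such that the following holds for small $\eps$. Let $w$ be a local solution in $B_1$ with $\lambda\le\eps^2$ and $|w-W(x\cdot e)|\le\eps$, where $|e|=1$. Then there are $\theta$, $h$ and a unit vector $e'$ with $|\theta-1|+|h|+|e'-e|\le C\eps$ and
\[
|w-W^\theta(x\cdot e'-h)|\le\tfrac14\eps\tau^{2m}\quad\text{in }B_{3\tau}.
\]
\end{lemma}

\begin{proof}
We may take $e=e_N$. Consider a sequence with $\eps\to0$, and put $v=(w-W)/\eps$ and $\nu_W=L_0W+1$. Since $W\in C^{2m-2}$,
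\begin{equation}\label{eq:v}
L_\lambda v=\eps^{-1}(\nu-\nu_W)+O(\eps).
\end{equation}
Lemma~\ref{lem:cacc} applies. Along a subsequence $v\to v_0$ locally uniformly, weakly in $H^m_{\rm loc}$, and strongly in $H^2_{\rm loc}$ because $m\ge3$. Also $\int|v|\,d\nu_W\to0$ locally, so $v_0=0$ on $\supp\nu_W=\{W=0\}$. On compact subsets of $\{W>0\}$ we eventually have $w>0$, so $\Delta^mv_0=0$ there.

Let $\phi$ be admissible and supported in a thin slab around $\{s=s_k\}$. As $W''(s_k)>0$, we can write $\phi=W'\psi$ with $\psi\in C_c^1$. By Proposition~\ref{prop:sheet}(i), near $\supp\phi$ the measures $\nu$ eventually have bounded densities on graphs of bounded slope. The trace theorem bounds them in $H^{-1}$, where they converge weakly to $\nu_W$. It also follows that $w\in H^N_{\rm loc}\subset C^1$ there. Hence $\partial_sw=0$ on $\supp\nu$, that is, $W'=-\eps\,\partial_sv$ on $\supp\nu$. Therefore
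\[
\frac1\eps\int\phi\,d\nu=-\int\psi\,\partial_sv\,d\nu\longrightarrow
-\sigma_k\int_{s=s_k}\psi\,\partial_sv_0\,dx'
=-\gamma_k\int_{s=s_k}\partial_s\phi\,\partial_sv_0\,dx'.
\]
By \eqref{eq:v} and a partition of unity, $v_0$ satisfies the hypotheses of Lemma~\ref{lem:linear}(b).

With the coefficients from that lemma, take $\theta=1+\eps c$, $h=-\eps a$, and $e'$ parallel to $(\eps a',1)$. Then
\[
W^\theta(x\cdot e'-h)=W+\eps\bigl((a+a'\cdot x')W'+c\dot W\bigr)+O(\eps^2).
\]
If $\tau$ is fixed in advance so that $C(3\tau)^{2m+\vartheta}\le\tau^{2m}/8$, the lemma follows by contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Fix $|x'|<\frac12$, and start from $y_0=(x',0)$, $r_0=1$ and $e^{(0)}=e_N$. Suppose that $r_i^{-2m}w(y_i+r_i\,\cdot)$ is within $2^{-i}\eps$ of $W(x\cdot e^{(i)})$ in $B_1$. Apply Lemma~\ref{lem:flat} and put
\[
r_{i+1}=\tau r_i/\theta,\qquad e^{(i+1)}=e',\qquad y_{i+1}=y_i+\frac{r_ih}{e'\cdot e_N}\,e_N.
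\]
Since $W^\tau=W$ and $r_{i+1}\le r_i/2$, the hypotheses hold at the next step. The points $y_i$, the directions $e^{(i)}$ and the products of the factors $\theta$ converge. Call the limits $y=(x',g(x'))$, $e$ and $\Theta$. Summing the errors gives $|g|+|e-e_N|+|\Theta-1|\le C\eps$ and
\begin{equation}\label{eq:edge}
|w(x)-W^\Theta((x-y)\cdot e)|\le C\eps|x-y|^{2m+\alpha}\quad(x\in B_2),\qquad\tau^\alpha=\tfrac12.
\end{equation}

Consider the $C^1$ map $(\theta,e,h)\mapsto W^\theta(x\cdot e-h)$ from the compact manifold $(\R_+/q^\Z)\times S^{N-1}\times[-1,1]$ to $C(\overline B_2)$. It is injective, since the zero set determines the parameters. It is an immersion, since $W'$ and $\dot W$ have different homogeneities. Hence it is bi-Lipschitz. Compare \eqref{eq:edge} at two nearby points $y,\tilde y$ on $B_{2d}(y)$, where $d=|y-\tilde y|$. This gives
\[
|e-\tilde e|+|(\tilde y-y)\cdot\tilde e|/d\le C\eps d^\alpha,
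\]
so $g\in C^{1,\alpha}$.

For $0<t<\frac12$, \eqref{eq:edge} gives $w\le C\eps t^{2m}$ on $B_{t/2}(y+te_N)$. By Lemma~\ref{lem:dead}(i), $w(y+te_N)=0$. Testing the equation with a cutoff and using \eqref{eq:edge} also gives $\nu(B_r(y))\le Cr^N$, so the graph has no mass. This proves (i).

For $r=q^k/\Theta\le\frac12$, the function $r^{-2m}w(y+r\,\cdot)$ is within $C\eps r^\alpha$ of $W(x\cdot e)$ in $B_2$, and so within $C\eps$ of $W(s)$. Proposition~\ref{prop:sheet}(i), applied to $W$ at $-1$, gives exactly one zero on the vertical axis in a fixed neighborhood of $-e_N$, and this zero is regular. The next scale does the same near $-qe_N$. Between the two neighborhoods $W$ is bounded below, so there are no further zeros if $\eps_0$ is small. These scales cover the segment $-q/4<s<g(x')$. The zero found at scale $r$ has distance $t$ from $y$ with $W(-t\,e\cdot e_N/r)\le Cr^\alpha$. Hence $t/r\to1/(e\cdot e_N)$, which proves (ii).
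\end{proof}

\subsection{Dimension three}

\begin{proposition}\label{prop:three}
Let $N=3$. For each small $r>0$ there is $\delta>0$ with the following property. Let $w$ be a local solution in $B_{2r}$ with $\lambda=1$ and $|w-\bar u(s)|\le\delta$. Then in $\{|x'|<r/2,\ |s|<r/2\}$ its zero set is $\{s\ge g(x')\}$, where $g\in C^{1,1}$, and $\nu$ has positive surface density on the graph of $g$.
\end{proposition}

\begin{proof}
We follow the proof of Proposition~\ref{prop:sheet}, with models $P=\rho_+^3$. Here $\rho$ is a quadratic polynomial with $\partial_s\rho\le-c$, normalized at the center $y$ by
\begin{equation}\label{eq:normal}
\rho(y)=0,\qquad\Delta^2(\rho^3)(y)=-1.
\end{equation}
By the expansion of $u$ at $b$, such a model equals $\bar u+O(|s|^5)$. We have $LP+1=\nu_P+O(|x-y|)$, where
\[
\nu_P=\mathbf 1_{\rho<0}\,dx+6|\nabla\rho|^3\,\mathcal H^2|_{\{\rho=0\}}.
\]

Suppose $|w-P|\le\eps t^4$ in $B_t(y)$, with $t\le\eps^2$ and $\eps\to0$. Put $v=(w-P)(y+t\,\cdot)/(\eps t^4)$, and define the linear form $\rho_0$ as before. By Lemma~\ref{lem:cacc}, a subsequence converges to some $v_0\in H^2_{\rm loc}(B_1)$ vanishing on $\{\rho_0\le0\}$. On compact subsets of $\{\rho_0>0\}$ we have $P(y+t\,\cdot)\ge ct^3$, so $w>0$ there and $\Delta^2v_0=0$. Boundary regularity for the clamped plate equation gives
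\[
v_0=(\rho_0)_+^2Q+O(|x|^5),\qquad\deg Q\le2,\qquad\Delta^2(\rho_0^2Q)=0,
\]
with uniform bounds.

Put $\rho'=\rho+\frac13\eps t^2Q((x-y)/t)$. The polynomials $(\rho'^3-\rho^3)(y+t\,\cdot)/(\eps t^4)$ converge to $\rho_0^2Q$, and the same expression formed with positive parts converges uniformly to $(\rho_0)_+^2Q$. The zero of $\rho'$ on the vertical line through $y$ is $y^*=y+O(\eps t^2)$, and $\Delta^2(\rho'^3)(y^*)=-1+o(\eps)$. Adding $a(s-y^*_N)^2$ to $\rho'$ changes this quantity by $24a(|\nabla\rho'|^2+2|\partial_s\rho'|^2)(y^*)$. So some $a=o(\eps)$ restores \eqref{eq:normal}, at a cost of $o(\eps t^4)$ in the model. This proves the improvement step with exponent four.

Iteration gives a point $y=(x',g(x'))$ on each vertical line and a polynomial $\rho_y$ with
\[
|w(x)-(\rho_y(x))_+^3|\le C\eps|x-y|^4.
\]
Thus $w>0$ on the line for $s<g(x')$. For $s>g(x')$, Lemma~\ref{lem:dead}(i) gives $w=0$ as in Theorem~\ref{thm:edge}. For two such points at distance $d$, comparing the expansions shows that the affine parts of their polynomials differ by $O(d^2)$ on a ball of radius comparable to $d$. Hence $g\in C^{1,1}$. Blowing up at order three gives the surface density $6|\nabla\rho_y(y)|^3$.
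\end{proof}

\section{Support on domains}\label{sec:domains}

\begin{theorem}\label{thm:local}
Let $N\ge3$ be odd, and let $E$ be $\Lambda$-flat with $\Lambda$ sufficiently large in terms of $N$. In $\{|x'|<1,\ |s|<\ell_N+2\}$, the contact set and the support of $\mu_E$ both equal
\[
\{s=\varphi(x')\}\cup\bigcup_{k\ge1}\{s=g_k(x')\}\cup\{s\ge g(x')\},
\]
with the middle union omitted when $N=3$. Here $g_k\in C^2$, $g\in C^{1,\alpha}$ and $\varphi<g_1<g_2<\dots<g$. The sequence $q^{-k}(g-g_k)$ has a finite positive limit at each point. The measure on each piece is as described in Theorem~\ref{thm:main}. As $\Lambda\to\infty$, $g\to b$ and $g_k\to b_k$ uniformly, for each $k$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:limit}, $w$ is as close to $u(s)$ as we wish on any fixed compact set once $\Lambda$ is large.

Let $N\ge5$. By Proposition~\ref{prop:half} there are arbitrarily small $r$ with $|\bar u^r-W|\le\eps_0/2$ on $[-2,2]$. Fix one with $r<\min(\eps_0,b/4)$. For large $\Lambda$, Theorem~\ref{thm:edge} applies to $r^{-2m}w((x',b)+r\,\cdot)$ for every $|x'|\le1$. It describes the solution in the slab $|s-b|<qr/4$. For $s\ge b+qr/8$, Lemma~\ref{lem:dead}(i) gives $w=0$.

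In $[0,b-qr/8]$ the function $u$ has finitely many zeros. By Proposition~\ref{prop:half}, Proposition~\ref{prop:sheet}(ii) applies at the origin and Proposition~\ref{prop:sheet}(i) applies at the others. Away from these zeros $u$ is bounded below, so $w>0$.

The zero set in $\{\varphi<s<g\}$ is thus relatively closed, stays away from $\partial E$, and consists of regular points. Its $k$th point on the vertical line through $x'$ is therefore a $C^2$ function $g_k(x')$. In the interior of $\{s\ge g\}$ we have $\nu=1+Lw=1$. The other statements about the measure are contained in the results just applied. Since $r$ and the neighborhoods of the zeros can be taken arbitrarily small, $g\to b$ and $g_k\to b_k$.

For $N=3$ the argument is the same, with Proposition~\ref{prop:three} in place of Theorem~\ref{thm:edge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\Lambda$, for large $R$ the set $E$ is $\Lambda$-flat in coordinates centered at any $p\in\partial E$ with vertical direction $n(p)$. Define $f(p)=g(0)$ and $f_k(p)=g_k(0)$ from Theorem~\ref{thm:local}. For large $R$, normal coordinates are a $C^N$ diffeomorphism up to depth $\ell_N+2$. The normal line at $p$ meets the graphs of $g$ and $g_k$ transversally. The implicit function theorem then gives $f\in C^{1,\alpha}$ and $f_k\in C^2$. Theorem~\ref{thm:local} describes the measure along every normal line up to depth $\ell_N+2$, and Theorem~\ref{thm:core} describes it beyond. The assertions about $q$ are in Remark~\ref{rem:q}.
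\end{proof}

\section{Discussion}

The layer structure in even dimensions is not determined here. Theorem~\ref{thm:core} supplies the core and Lemma~\ref{lem:limit} the half-space limit. The operator is nonlocal, however, so neither the finite sequence of derivatives that defines the index nor the transfer matrix is available.

On a cube in odd dimension, Theorems~\ref{thm:core} and~\ref{thm:local} leave undetermined only a neighborhood of fixed width around the faces of codimension two. The argument of Lemma~\ref{lem:limit} reduces the large-scale problem there to the unique equilibrium pair on a cone. How do the sheets beneath adjacent facets meet?

Our threshold for $R$ comes from compactness and is not explicit, and we do not describe how the sheets appear as $R$ grows. On five-dimensional balls, Dajani observes numerically that the intervals between successive births of spheres shrink by a factor of about $3.1$ \cite[Appendix~B]{Dajani}. This agrees with $q_5^{-1}\approx3.130$, although Theorem~\ref{thm:main} concerns the spacing of the sheets at a fixed scale.

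\end{document}
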